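# The Euler scheme and tempered distributions: error expansions at optimal regularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guyon expanded the weak error of the Euler scheme for uniformly elliptic diffusions with smooth coefficients and distributional test functions. We prove the expansion for coefficients of any Hölder regularity $\gamma>0$, to the highest order that this regularity allows. For $\gamma<1$ the weak order is $\gamma$, twice the previously known order. Lipschitz coefficients already give weak order one. For smooth coefficients we obtain all orders and reduce the small-time singularity of Guyon's remainder to the optimal one.

## 1. Introduction

Consider $dX_t=b(X_t)\,dt+\sigma(X_t)\,dB_t$ in $\mathbb R^d$, and put $a=\sigma\sigma^*$. Let $X^h$ be the continuous-time Euler scheme with step $h$. Write $P_tf(x)=\mathbb E_xf(X_t)$ and $P^h_tf(x)=\mathbb E_xf(X^h_t)$, and let $p,p^h$ be the corresponding densities.

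For $\gamma>0$ and $n=\lceil\gamma\rceil-1$, set
$$[g]=\sum_{1\le|\nu|\le n}\|\partial^\nu g\|_\infty+\sum_{|\nu|=n}\sup_{x\ne y}\frac{|\partial^\nu g(x)-\partial^\nu g(y)|}{|x-y|^{\gamma-n}},\qquad \|g\|_{\mathcal C^\gamma}=\|g\|_\infty+[g].$$
Thus $\mathcal C^1$ means bounded and Lipschitz. Put $\gamma_1=\min(\gamma,1)$. We assume, for some $0<\eta<\Lambda$,
$$a\ge\eta I,\qquad \|a\|_{\mathcal C^\gamma}+\|b\|_{\mathcal C^\gamma}\le\Lambda .\tag{H}$$

### Previous results

Let $\mathcal G_l$ be the class of kernels such that, for all multi-indices $\alpha,\nu$ and all $t\in(0,1]$,
$$|\partial_x^\alpha\partial_y^\nu\pi(t,x,y)|\le C\,t^{-(d+l+|\alpha|+|\nu|)/2}e^{-c|x-y|^2/t},$$
where $C,c>0$ may depend on $\alpha,\nu$. Guyon's main theorem [G] states that, for $C_b^\infty$ coefficients,
$$p^{1/n}-p=\pi/n+\pi_n/n^2,\qquad \pi\in\mathcal G_1,\quad (\pi_n)\text{ bounded in }\mathcal G_4.\tag{1}$$
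It builds on the expansions of Talay–Tubaro [TT], Bally–Talay [BT] and Konakov–Mammen [KMa]. With finite regularity, the best results I know are the following.

- Mikulevičius–Platen [MP] and Mikulevičius–Zhang [MZ] prove weak order $\min(\gamma/2,1)$ for non-integer $\gamma$ and $f\in\mathcal C^{2+\gamma}$.
- For $\gamma\le1$, Konakov–Menozzi [KMe] prove order $\gamma/2$ for Hölder $f$, and order $\gamma/2-o(1)$ for densities. Frikha [F] obtains order $\gamma/2$ for densities when $d=1$.
- For $C_b^3$ coefficients, Gobet–Labart [GL] bound $|p^h-p|$ by $h/\sqrt t$ times a Gaussian kernel.
- Better rates are known when only the drift is rough. Holland [H] obtains almost $(1+\gamma)/2$ for $\sigma\in\mathcal C^2$. For additive noise, Jourdain–Menozzi [JM] reach $\min(\frac12+\gamma,1)$ by using test functions as regular as the drift.

### New results

Fix $\chi\in C_c^\infty$ with $\sum_{v\in\mathbb Z^d}\chi(\cdot-v)=1$. We measure a distribution $f$ by the Gaussian-weighted Besov norm
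$$\|f\|_{\beta;t,x}=\sum_{v\in\mathbb Z^d}e^{-c|v|^2}\big\|\chi(\cdot-v)\,f(x+\sqrt t\,\cdot)\big\|_{B^\beta_{1,\infty}}.$$
This is finite for $f\in\mathcal C^\beta$, for bounded $f$ with $\beta=0$, and for indicators of convex sets with $\beta=1$. Every tempered distribution has finite norm for some $\beta$.

For a multi-index $\alpha$ with $|\alpha|<\gamma$ and a real $\beta>-\gamma$, define
$$\rho=\min\Big\{\gamma,\ \frac{\gamma+\beta}2,\ 1+\frac{\gamma-|\alpha|}2\Big\}.$$
For an integer $0\le m<\rho$, put
$$\mathcal E(s)=\begin{cases}s^{\min(\rho,m+1)},&\rho\ne m+1,\\ s^{m+1}\log(2+1/s),&\rho=m+1.\end{cases}$$

**Theorem 1.** Assume (H). There are linear operators $C_k(t,\theta)$, for $1\le k<\min(\gamma,1+\gamma/2)$, polynomial in $\theta$ and with $C_1$ independent of $\theta$, with the following property. For $\alpha,\beta,m$ as above, there are $C,c>0$, depending only on $d,\gamma,\eta,\Lambda,\alpha,\beta$, such that
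$$\Big|\partial_x^\alpha\Big(P_t^hf-P_tf-\sum_{k=1}^mh^kC_k(t,\theta)f\Big)(x)\Big|\le C\,t^{(\gamma_1-|\alpha|)/2}\,\mathcal E(h/t)\,\|f\|_{\beta;t,x},$$
$$|\partial_x^\alpha C_k(t,\theta)f(x)|\le C\,t^{(\gamma_1-|\alpha|)/2-k}\,\|f\|_{\beta;t,x}\qquad(1\le k\le m),$$
for all $h>0$, $t\in(0,1]$, $x\in\mathbb R^d$ and $f$ of finite norm. Here $\theta$ is the fractional part of $t/h$.

For a distribution $f$, the terms are defined by localisation and mollification (Section 5). At grid times $\theta=0$, so the coefficients do not depend on $h$.

**Corollary 2.** Let $|\alpha|,|\nu|<\gamma$, $\beta=-|\nu|$ and $m<\rho$. The kernels $\pi^{(k)}$ of the $C_k$ satisfy
$$\Big|\partial_x^\alpha\partial_y^\nu\Big(p^h-p-\sum_{k=1}^mh^k\pi^{(k)}\Big)\Big|\le C\,t^{(\gamma_1-d-|\alpha|-|\nu|)/2}\,\mathcal E(h/t)\,e^{-c|x-y|^2/t}.$$
For $C_b^\infty$ coefficients, $\pi^{(k)}\in\mathcal G_{2k-1}$ uniformly in $\theta$, and the remainder is $O(h^{m+1})$ in $\mathcal G_{2m+1}$ for every $m$. In particular, (1) holds with $\mathcal G_3$ in place of $\mathcal G_4$.

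**Theorem 3.** Assume (H) with $\gamma=1$, and let $\beta>1$. Then
$$|P^h_tf(x)-P_tf(x)|\le C\,(h/t)\,\|f\|_{\beta;t,x}.$$

The exponent $\rho$ cannot be improved uniformly over the class (H), whatever coefficients are used in the expansion.

**Theorem 4.** Let $d=1$ and $b=0$. Fix $\gamma,\alpha,\beta$ as above and any integer $m\ge0$. There are $C,c_0>0$ and a finite set $\mathcal I$ of positive integers with the following property. For every large integer $K$ and $a(y)=2+2K^{-\gamma}\cos Ky$, there are a point $x$ and a smooth $f$ with $\|f\|_{\beta;1,x}\le C$ such that every polynomial $\Pi$ of degree at most $m$ satisfies
$$\max_{h\in\{1/(rK^2):\ r\in\mathcal I\}}h^{-\rho}\,\big|\partial^\alpha P_1^hf(x)-\Pi(h)\big|\ge c_0 .$$

The table compares some consequences with the results cited above. Density errors are relative to a Gaussian kernel.

| Statement | Previously | Here |
|---|---|---|
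| Weak error for $\gamma<1$ | $h^{\gamma/2}$ | $h^\gamma$ for $f\in\mathcal C^\gamma$, optimal |
| Weak order one | $\gamma>2$ | Lipschitz coefficients |
| Error $hC_1f+O(h^2)$ for smooth $f$ | smooth coefficients | $\gamma>2$ |
| Density error for $\gamma\le1$, any $d$ | $h^{\gamma/2-o(1)}$ | $h^{\gamma/2}$, uniformly in $t$ |
| Density error $h/\sqrt t$ | $C^3_b$ | $\gamma>2$ |
| Remainder in (1) | $\mathcal G_4$ | $\mathcal G_3$, optimal |

I do not claim that the logarithm in $\mathcal E$ is necessary. Theorem 3 removes it in one case.

**Method.** The one-step error is paired with a backward solution on one side and a forward density on the other. Each side can supply $\gamma$ derivatives, and using both doubles the rate. The proof combines several classical ideas:

- resolvent contour integrals, as in the numerical analysis of parabolic equations [Th];
- Littlewood–Paley estimates for rough symbols [BCD, Ta];
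- Davies' exponential conjugation [D];
- placing derivatives on the smoothing factor, as in [BT, G].

## 2. A calculus for slowly varying coefficients

Sections 2–4 take place in a normalised setting, which we reach by scaling in Section 5. Let $\delta\in(0,1]$, and let $\epsilon>0$ be small. Assume that $w=(a,b)$ satisfies
$$w(x)\in\mathcal K:=\{(a,b):\eta I\le a\le\Lambda I,\ |b|\le\epsilon\},\qquad [w]\le\epsilon\delta.\tag{2}$$
Implicit constants are independent of $\delta$ and of the parameters $h,T,\theta,\lambda,\zeta$ introduced below. They are also independent of $\epsilon$ until it is fixed in Lemma 8.

Let $\Delta_j=\varphi_j(D)$, $j\ge0$, be the Littlewood–Paley blocks. Here $\varphi_0$ is supported in $|\xi|\le2$, and $\varphi_j$ in $2^{j-1}\le|\xi|\le2^{j+1}$. Put $\langle x\rangle=(1+|x|^2)^{1/2}$, $\Omega=\langle D\rangle^2$ and $J=\Omega^{-1}$.

### Pairs

The factor $t^{\gamma_1/2}$ in Theorem 1 comes from comparison with the constant coefficients $w(0)$, for which the scheme is exact. To carry this comparison along, we use pairs $\mathbf u=(u,u^\circ)$ with the norms
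$$\|\mathbf u\|_p=\|u\|_{L^p}+\|u^\circ\|_{L^p}+\delta^{-1}\|\langle x\rangle^{-1}(u-u^\circ)\|_{L^p}.$$
All operations act componentwise. We have $\|\mathbf g\mathbf u\|_p\le\|\mathbf g\|_\infty\|\mathbf u\|_p$, and translation by $z$ has norm at most $2\langle z\rangle$. Hence Bernstein's inequalities and the usual bounds for smooth multipliers on dyadic blocks hold for these norms.

For $\Phi$ smooth on $\mathcal K$, let $\mathbf g=(\Phi(w(\cdot)),\Phi(w(0)))$. The chain rule gives $[\Phi\circ w]\lesssim\epsilon\delta$. Therefore
$$\|\mathbf g\|_\infty\lesssim1,\qquad\|\Delta_k\mathbf g\|_\infty\lesssim\epsilon2^{-\gamma k}\ \ (k\ge1),\qquad\|\mathbf g(\cdot-z)-\mathbf g\|_\infty\lesssim\epsilon|z|^{\gamma_1},\tag{3}$$
with constants proportional to $\|\Phi\|_{C^{\lceil\gamma\rceil+1}(\mathcal K)}$.

### An operator algebra

Define the symmetric matrix
$$\kappa_{ij}=\frac{2^{-(\gamma+2)|i-j|}}{(1+|i-j|)^2}+2^{-\gamma\max(i,j)}.$$
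Direct summation gives
$$\sum_k\kappa_{ik}\kappa_{kj}\lesssim\kappa_{ij},\qquad\sum_j\kappa_{ij}2^{-sj}\lesssim_s2^{-si}\quad(-\gamma<s\le\gamma).\tag{4}$$
Let $\mathcal H=\bigcup_{s>-\gamma}H^s\times H^s$. Let $\mathfrak A$ consist of the linear operators $S$ on $\mathcal H$ such that
$$\|\Delta_iS\mathbf u\|_p\le C\sum_j\kappa_{ij}\|\Delta_j\mathbf u\|_p\qquad(i\ge0,\ 1\le p\le\infty),$$
normed by the best $C$. By (4), $\|SS'\|_{\mathfrak A}\lesssim\|S\|_{\mathfrak A}\|S'\|_{\mathfrak A}$. By Schur's test, elements of $\mathfrak A$ are bounded on $H^s$ for $|s|<\gamma$. For an operator depending on parameters, "$S\in\mathfrak A$" includes a uniform bound.

A *symbol* is a smooth function $F$ on $\mathcal K\times\mathbb R^d$ with $|\partial_w^\sigma\partial_\xi^\nu F|\lesssim_{\sigma,\nu}\langle\xi\rangle^{-|\nu|}$ for all multi-indices. With the usual left quantisation, set
$$\operatorname{Op}(F)\mathbf u=\big(F(w(x),D)u,\ F(w(0),D)u^\circ\big).$$
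We also use this notation for functions of polynomial growth, through $\operatorname{Op}(F\langle\xi\rangle^{2k})=\operatorname{Op}(F)\Omega^k$.

**Lemma 5.** If $F$ is a symbol, then $\operatorname{Op}(F)\in\mathfrak A$. If $1/F$ is also a symbol and $\epsilon$ is small in terms of finitely many symbol bounds, then $\operatorname{Op}(F)$ has an inverse in $\mathfrak A$.

*Proof.* Let $\tilde\varphi_j=\sum_{|k-j|\le3}\varphi_k$ and $K_j(w,\cdot)=\mathcal F^{-1}(F(w,\cdot)\tilde\varphi_j)$. Every $w$-derivative of $K_j(w,z)$ is $O(2^{jd}\langle2^jz\rangle^{-d-3})$. With $\mathbf K_j$ the associated pair,
$$\operatorname{Op}(F)\Delta_j\mathbf u(x)=\int\mathbf K_j(x,z)\,\Delta_j\mathbf u(x-z)\,dz .$$
If $|i-j|>3$, only the blocks $\Delta_k\mathbf K_j(\cdot,z)$ with $k\ge\max(i,j)-2$ contribute to $\Delta_i$ of this integral. By (3),
$$\|\Delta_i\operatorname{Op}(F)\Delta_j\mathbf u\|_p\lesssim\big(1_{|i-j|\le3}+\epsilon2^{-\gamma\max(i,j)}\big)\|\Delta_j\mathbf u\|_p.\tag{5}$$
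This proves the first claim.

For another symbol $F'$, let $E=\operatorname{Op}(F')\operatorname{Op}(F)-\operatorname{Op}(F'F)$. We claim that
$$\|\Delta_iE\Delta_j\mathbf u\|_p\lesssim\epsilon\big(2^{-\gamma_1j}1_{|i-j|\le6}+2^{-\gamma\max(i,j)}\big)\|\Delta_j\mathbf u\|_p.\tag{6}$$
For $|i-j|>6$ this follows by multiplying the matrices in (5). For $|i-j|\le6$, insert $\tilde\varphi_j(D)+(1-\tilde\varphi_j(D))$ between the two factors. By (5), the second part contributes $O(\epsilon2^{-\gamma j})$. The first part, minus $\operatorname{Op}(F'F)\Delta_j\mathbf u$, equals
$$\iint\mathbf K_j'(x,z')\big(\mathbf K_j(x-z',z)-\mathbf K_j(x,z)\big)\Delta_j\mathbf u(x-z-z')\,dz\,dz'.$$
By (3) this contributes $O(\epsilon2^{-\gamma_1j})$, which proves (6).

Thus both products of $\operatorname{Op}(F)$ and $\operatorname{Op}(1/F)$ equal $I+O(\epsilon)$ in $\mathfrak A$. A Neumann series completes the proof. ∎

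Call $S$ *smoothing* if
$$\|\Delta_iS\mathbf u\|_\infty\lesssim\sum_j2^{-\gamma(i+j)}\|\Delta_j\mathbf u\|_1 .$$
Fix an integer $N_0\ge\gamma+d/2$.

**Lemma 6.** A product of a bounded number of elements of $\mathfrak A$, of which at least $N_0$ equal $J$, is smoothing.

*Proof.* By (4), $\mathfrak A$ acts boundedly on the pair versions of $B^{-\gamma}_{1,1}$ and of $B^s_{p,\infty}$ for $-\gamma<s\le\gamma$. Put $s_r=-\gamma+2\gamma r/N_0$ and $1/p_r=1-r/N_0$. Since $(2\gamma+d)/N_0\le2$, Bernstein's inequality shows that $J$ maps $B^{s_r}_{p_r,\infty}$ into $B^{s_{r+1}}_{p_{r+1},\infty}$. The product therefore maps $B^{-\gamma}_{1,1}$ into $B^\gamma_{\infty,\infty}$. ∎

Now let $0<h\le1$, and let $0\le m<\gamma$ be an integer. Put
$$Z=h\Omega,\qquad x_j=h4^j,\qquad\omega_k(x)=\frac{x^{k+1}}{1+x},\qquad W_i=\omega_m(x_i)+2^{\gamma i}\sum_{j>i}4^{-\gamma j}\omega_m(x_j).$$
A product of elements of $\mathfrak A$ and at most $m$ factors $Z$ is well defined from $H^m$ to $H^{-m}$. The next lemma is the source of the doubled rate.

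**Lemma 7.** In each product below, suppose that all $S_r$ lie in $\mathfrak A$ and that one of them is smoothing. Then
$$\|\Delta_iS\mathbf u\|_\infty\lesssim\sum_j2^{-\gamma(i+j)}q_{ij}\|\Delta_j\mathbf u\|_1,\tag{7}$$
where

- (a) $q_{ij}=x_i^k+x_j^k$ if $S=S_0ZS_1\cdots ZS_k$ with $k\le m$;
- (b) $q_{ij}=W_i+W_j$ if $S=S_0\,\omega_0(Z)\,S_1ZS_2\cdots ZS_{m+1}$.

*Proof.* Use $p=\infty$ to the left of the smoothing factor and $p=1$ to its right. This gives the bound $\sum_je_ie'_j\|\Delta_j\mathbf u\|_1$. The sequences $e$ and $e'$ are obtained from $(2^{-\gamma j})$ by moving outwards from the smoothing factor. Each $Z$ multiplies by $x_j$, the factor $\omega_0(Z)$ multiplies by $\omega_0(x_j)$, and each $S_r$ applies the matrix $\kappa$.

Let $g_j=x_j^k$ or $g_j=\omega_k(x_j)$, with $k\le m$. Then $1\le g_{j+1}/g_j\le4^{m+1}\le4^{\gamma+1}$, so
$$\sum_j\kappa_{ij}2^{-\gamma j}g_j\lesssim2^{-\gamma i}g_i+\sum_{j>i}4^{-\gamma j}g_j .$$
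If $g_j=\omega_m(x_j)$, the right side is $2^{-\gamma i}W_i$. This case can occur only at the last step. In all other cases $g_{j+1}/g_j\le4^m<4^\gamma$, and the right side is $O(2^{-\gamma i}g_i)$.

In (a) we therefore obtain a weight $x_i^rx_j^{k-r}$. In (b) we obtain $W_i$, $W_j$, or
$$\omega_r(x_i)x_j^{m-r}\le\omega_m(\max(x_i,x_j))\le W_i+W_j .\qquad∎$$

## 3. The continuous and discrete resolvents

Fix $\zeta\in\mathbb R^d$ with $|\zeta|\le\epsilon$, and put
$$\psi(w,\xi)=\tfrac12(\xi-i\zeta)\cdot a(\xi-i\zeta)-ib\cdot(\xi-i\zeta),\qquad Q_s=\operatorname{Op}(e^{-s\psi}).$$
Then $|\psi-\frac12\xi\cdot a\xi|\lesssim\epsilon\langle\xi\rangle$, and $e^{-s\psi}$ is a symbol uniformly for $0\le s\le1$.

For $T=nh+\tau$ with $\tau=\theta h$ and $0\le\theta<1$, put
$$\mathbf P^h_T=Q_h^nQ_\tau .$$
Its first component is $u\mapsto e^{-\zeta\cdot x}P^h_T(e^{\zeta\cdot x}u)$. Its second component is the same operator for the constant coefficients $w(0)$, and so does not depend on $h$.

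In the rest of this section $h\le1$. Fix $c_*\ge2$ such that $e^{c_*}$ exceeds twice the norm of $Q_h$ for $\|\cdot\|_2$, for all $h\le1$. Define
$$\Gamma=\{1-|s|+is:s\in\mathbb R\},\qquad\Gamma_h=\Gamma\cap\{|\operatorname{Im}\lambda|\le\pi/h\},$$
both oriented upwards, and
$$\Sigma_h=\{1-|\operatorname{Im}\lambda|\le\operatorname{Re}\lambda\le c_*/h,\ |\operatorname{Im}\lambda|\le\pi/h\}.$$
With $\mu=\lambda+\psi$, set
$$M_k=\operatorname{Op}(\mu^k),\qquad A=\frac{I-e^{-\lambda h}Q_h}{h}=\operatorname{Op}\Big(\frac{1-e^{-h\mu}}h\Big),\qquad Y=\Omega\,(|\lambda|+|D|^2)^{-1}.$$

On $\Gamma\cup\Sigma_h$ we have $|\lambda|\ge1/\sqrt2$ and $|\arg\lambda|\le3\pi/4$. So $Y$ is given by a symbol, and $|\mu|\asymp|\lambda|+|\xi|^2$ for small $\epsilon$. Consequently
$$|\partial_\lambda^N\partial_w^\sigma\partial_\xi^\nu\mu|\lesssim|\mu|\,\langle\xi\rangle^{-2N-|\nu|}.$$
For entire $\Phi$ and $s\ge0$, the chain rule then gives
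$$|\partial_\lambda^N\partial_w^\sigma\partial_\xi^\nu\Phi(s\mu)|\lesssim\langle\xi\rangle^{-2N-|\nu|}\max_{r\le N+|\sigma|+|\nu|}|z^r\Phi^{(r)}(z)|,\qquad z=s\mu.\tag{8}$$
For $\lambda\in\Sigma_h$ and $0\le s\le h$ we have $s|\lambda|\lesssim1$, and hence
$$\operatorname{Re}(s\mu)\ge c|s\mu|-C.\tag{9}$$

**Lemma 8.** For $\epsilon$ small enough, depending only on $d,\gamma,\eta,\Lambda$, there are $V,V_h\in\mathfrak A$ such that
$$R:=M_1^{-1}=JYV\quad(\lambda\in\Gamma),\qquad G:=A^{-1}=(h+J)YV_h\quad(\lambda\in\Sigma_h).$$

*Proof.* The function $F=\mu/(|\lambda|+|\xi|^2)$ is a symbol with $|F|\gtrsim1$. Take $V=\operatorname{Op}(F)^{-1}$, using Lemma 5.

Let $\Phi(z)=(1-e^{-z})/z$ and $z=h\mu$. We have $1+|z|\asymp1+h\langle\xi\rangle^2$. By (9), $|z^r\Phi^{(r)}(z)|\lesssim(1+|z|)^{-1}$.

We also have $|\Phi(z)|\gtrsim(1+|z|)^{-1}$. This is clear when $\operatorname{Re}z\ge1$. Otherwise (9) gives $|z|\lesssim1$, so $h|\xi|^2\lesssim1$ and $|\operatorname{Im}z|\le\pi+C\epsilon\le4$. Then $z$ lies in a fixed compact set containing no zero of $\Phi$.

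Hence $F_h=F\,\Phi(h\mu)(1+h\langle\xi\rangle^2)$ and $1/F_h$ are symbols. Since
$$A=\operatorname{Op}(F_h)(|\lambda|+|D|^2)(1+Z)^{-1},$$
we may take $V_h=\operatorname{Op}(F_h)^{-1}$. ∎

We now fix $\epsilon$. We take it small enough that the errors $E$ in (6), for $F$, $F_h$ and their reciprocals, also have norm at most $1/2$ for every $\|\cdot\|_p$. This is possible because the matrix in (6) is summable over $i,j$.

An *atom* is $V$, $V_h$, or the operator of a symbol. Consider a family $S(\lambda)$ that is holomorphic near $\Gamma$ or $\Gamma_h$, as operators on $H^s$ for $|s|<\gamma$. We write $S\in\mathcal R$ if, for every $N\ge0$, the derivative $\partial_\lambda^NS$ on the contour is a sum of boundedly many terms of the form
$$O(|\lambda|^{C})\times\big(\text{a product of boundedly many atoms, at least $N$ of which equal }J\big).$$
The bounds may depend on $N$. By Leibniz's rule, $\mathcal R$ is closed under sums and products. It contains $I$.

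**Lemma 9.** Let $\Phi_l(z)=e^{-z}-\sum_{k\le l}(-z)^k/k!$. On $\Gamma$,
$$M_k\in\mathcal R\,\Omega^k,\qquad R\in J\mathcal R .$$
On $\Gamma_h$, uniformly for $0\le s\le h$,
$$\operatorname{Op}(e^{-s\mu})\in\mathcal R,\qquad\operatorname{Op}(\Phi_l(s\mu))\in\mathcal R\,\omega_l(Z),\qquad G\in(h+J)\mathcal R .$$

*Proof.* In (8), each $\lambda$-derivative supplies a factor $\langle\xi\rangle^{-2}$, that is, a factor $J$. Also $|\mu|\lesssim|\lambda|\langle\xi\rangle^2$. At $z=s\mu$, (9) gives $|z^re^{-z}|\lesssim1$ and
$$|z^r\Phi_l^{(r)}(z)|\lesssim\omega_l(|z|)\lesssim|\lambda|^{l+1}\omega_l(h\langle\xi\rangle^2).$$
This proves the claims for $M_k$, $\operatorname{Op}(e^{-s\mu})$ and $\operatorname{Op}(\Phi_l(s\mu))$.

The claim for $R$ follows from $\partial_\lambda^NR=(-1)^NN!\,(JYV)^{N+1}$.

Finally, $\partial_\lambda^NG$ is a linear combination of products
$$G(\partial_\lambda^{N_1}A)G\cdots(\partial_\lambda^{N_r}A)G,\qquad N_1+\dots+N_r=N .$$
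We have $A=-h^{-1}\operatorname{Op}(\Phi_0(h\mu))$ and $h^{-1}\omega_0(Z)(h+J)=I$. So each $(\partial_\lambda^{N_i}A)G$ is $O(|\lambda|)$ times a product of atoms containing $N_i$ factors $J$. ∎

## 4. The expansion in the normalised setting

Write $\|\mathbf u\|_{(\beta)}=\sup_j2^{\beta j}\|\Delta_j\mathbf u\|_1$ and $\|\mathbf u\|_{[\alpha]}=\max_{|\nu|\le|\alpha|}\|\partial^\nu\mathbf u\|_\infty$.

**Proposition 10.** Assume (2), and let $\alpha,\beta,m$ be as in Theorem 1. There are operators $\mathbf C_k=\mathbf C_k(T,\theta)$, $0\le k\le m$, polynomial in $\theta$, such that for $T\ge1$, $h>0$ and pairs $\mathbf u$ of $C_c^\infty$ functions,
$$\|\mathbf P_T^h\mathbf u\|_{[\alpha]}+\sum_{k\le m}\|\mathbf C_k\mathbf u\|_{[\alpha]}\lesssim e^{CT}\|\mathbf u\|_{(\beta)},\tag{10}$$
$$\Big\|\mathbf P^h_T\mathbf u-\sum_{k=0}^mh^k\mathbf C_k\mathbf u\Big\|_{[\alpha]}\lesssim e^{CT}\mathcal E(h)\,\|\mathbf u\|_{(\beta)}.\tag{11}$$
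The operators $\mathbf C_0$ and $\mathbf C_1$ do not depend on $\theta$.

*Proof.* In Steps 1–4 we assume $h\le1$.

**Step 1: contour formula.** On the right side of $\Sigma_h$ we have $G=h\sum_{k\ge0}e^{-\lambda kh}Q_h^k$. The integral of $e^{\lambda nh}G/(2\pi i)$ over that side is therefore $Q_h^n$. The integrand is holomorphic on $\Sigma_h$ and $2\pi i/h$-periodic, so the contour can be moved to $\Gamma_h$.

Put $U=G\operatorname{Op}(e^{-\tau\mu})$, so that $e^{\lambda T}U=e^{\lambda nh}GQ_\tau$. Integrate by parts $N=(m+2)N_0$ times. The boundary terms cancel because each $e^{\lambda T}\partial_\lambda^rU$ is periodic. We obtain
$$\mathbf P^h_T=\frac{(-T)^{-N}}{2\pi i}\int_{\Gamma_h}e^{\lambda T}\partial_\lambda^NU\,d\lambda.\tag{12}$$

**Step 2: algebraic expansion.** Put $A_j=(-1)^jM_{j+1}/(j+1)!$ and $B_j=(-\theta)^jM_j/j!$. Then
$$A=\sum_{j\le l}h^jA_j-h^{-1}\operatorname{Op}(\Phi_{l+1}(h\mu)),\qquad\operatorname{Op}(e^{-\tau\mu})=\sum_{j\le m}h^jB_j+\operatorname{Op}(\Phi_m(\tau\mu)).$$
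For $\lambda\in\Gamma$ and $0\le k\le m$, define
$$U_k=R\Big(B_k-\sum_{j=1}^kA_jU_{k-j}\Big),\qquad\mathbf C_k=\frac{(-T)^{-N}}{2\pi i}\int_\Gamma e^{\lambda T}\partial_\lambda^NU_k\,d\lambda .$$
Here $U_k$ maps $H^m$ into $H^{m+2-2k}$. Atoms are only applied in spaces $H^s$ with $s\ge-m>-\gamma$, so all compositions in this step are defined.

We have $U_0=R$ and $U_1=-\theta I+\frac12RM_2R$. Thus $\mathbf C_0$ and $\mathbf C_1$ do not depend on $\theta$.

Apply $A$ to $h^kU_k$, using its expansion with $l=m-k$, and sum over $k$. Since $\sum_{j\le k}A_jU_{k-j}=B_k$, we find on $\Gamma_h$ that
$$U-\sum_{k\le m}h^kU_k=G\Big(\operatorname{Op}(\Phi_m(\tau\mu))+\sum_{k\le m}h^{k-1}\operatorname{Op}(\Phi_{m-k+1}(h\mu))\,U_k\Big).$$

Let $\mathcal W_k$ denote the finite sums of products $S_0ZS_1\cdots ZS_k$ with $S_r\in\mathcal R$. Lemma 9 and induction give $h^kU_k\in J\mathcal W_k$. Moreover $h^{-1}\omega_{l+1}(Z)J=\omega_l(Z)=\omega_0(Z)Z^l$. Hence
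$$U\in(h+J)\mathcal R,\qquad h^kU_k\in J\mathcal W_k,\qquad U-\sum_{k\le m}h^kU_k\in(h+J)\,\mathcal R\,\omega_0(Z)\,\mathcal W_m,\tag{13}$$
with finite sums understood.

**Step 3: block estimates.** Each product in (13) has at most $m+2$ factors from $\mathcal R$. After $N$ derivatives, one of them carries at least $N_0$ derivatives. That factor is smoothing by Lemma 6, so Lemma 7 applies. Powers of $|\lambda|$ are harmless, because
$$\int_\Gamma|e^{\lambda T}||\lambda|^C|d\lambda|\lesssim e^T,\qquad\int_{\Gamma\setminus\Gamma_h}|e^{\lambda T}||\lambda|^C|d\lambda|\lesssim e^Th^{m+1}.$$

Write $S\prec q_{ij}$ if (7) holds with an additional factor $e^{CT}$. Put $\mathbf E=\mathbf P_T^h-\sum_{k\le m}h^k\mathbf C_k$. We obtain
$$\mathbf P^h_T\prec h+4^{-i},\qquad h^k\mathbf C_k\prec4^{-i}(x_i^k+x_j^k),\qquad\mathbf E\prec(h+4^{-i})(W_i+W_j).\tag{14}$$
In the last bound, the integrals over $\Gamma\setminus\Gamma_h$ are absorbed using $h^{m+1}x^k\le2\omega_m(x)$ for $x\ge h$ and $k\le m$.

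Use the third bound in (14) when $x_i\le1$, and the first two when $x_i>1$. This gives
$$\mathbf E\prec4^{-i}\big(W_i+W_j+x_i1_{x_i>1}\big).\tag{15}$$

**Step 4: summation.** Put $r_1=1+(\gamma-|\alpha|)/2>1$ and $r_2=(\gamma+\beta)/2$. Both are at least $\rho$. By Bernstein's inequality, $S\prec4^{-i}q_{ij}$ implies
$$\|S\mathbf u\|_{[\alpha]}\lesssim e^{CT}\|\mathbf u\|_{(\beta)}\sum_{i,j}4^{-r_1i-r_2j}q_{ij}.$$
So (14) gives (10), where we take $h=1$ in the bound for $\mathbf C_k$.

Splitting the sum at $x_j=1$ and using $m<\rho$ gives
$$\sum_j4^{-\rho j}\omega_m(x_j)\lesssim\mathcal E(h).$$
Since $\rho\le\gamma$,
$$\sum_i4^{-\rho i}2^{\gamma i}\sum_{j>i}4^{-\gamma j}\omega_m(x_j)=\sum_j4^{-\gamma j}\omega_m(x_j)\sum_{i<j}2^{-\gamma i}4^{(\gamma-\rho)i}\lesssim\sum_j4^{-\rho j}\omega_m(x_j).$$
Thus $\sum_i4^{-\rho i}W_i\lesssim\mathcal E(h)$. Finally, $\sum_{x_i>1}4^{-r_1i}x_i\lesssim h^{r_1}\lesssim\mathcal E(h)$. With (15), this proves (11).

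**Step 5: the case $h>1$.** For $s\ge1$, the function $e^{-Cs}e^{-s\psi}\langle\xi\rangle^{2N_0}$ is a symbol uniformly in $s$, if $C$ is large. So $Q_s=SJ^{N_0}$ with $\|S\|_{\mathfrak A}\lesssim e^{Cs}$.

The product $Q_h^nQ_\tau$ has at most $T+1$ factors, and at least one has time length at least $1$. By Lemma 6, $\mathbf P^h_T\prec1$, which gives (10). Then (11) follows from (10), because $h^m\lesssim\mathcal E(h)$ for $h>1$. ∎

**Identification of the coefficients.** Fix $T$ and $\theta$, and let $h=T/(n+\theta)\to0$. Since $\mathcal E(h)=o(h^m)$, (11) determines the $\mathbf C_k\mathbf u$ uniquely. This has two consequences.

First, for bounded continuous uniformly elliptic coefficients the martingale problem is well posed and the Euler scheme converges in law [SV, Chapters 7 and 11]. So the first component of $\mathbf C_0$ is $u\mapsto e^{-\zeta\cdot x}P_T(e^{\zeta\cdot x}u)$.

Second, the second component of $\mathbf P^h_T$ does not depend on $h$. So the second components of $\mathbf E$ and of $\mathbf C_k$, $k\ge1$, vanish.

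Take $\mathbf u=(u,u)$, and denote first components by $(\cdot)_1$. The definition of the pair norm now gives, for $|\nu|\le|\alpha|$,
$$\frac{|\partial^\nu(\mathbf E\mathbf u)_1(z)|}{\mathcal E(h)}+\sum_{k=1}^m|\partial^\nu(\mathbf C_k\mathbf u)_1(z)|\lesssim\delta\,\langle z\rangle\,e^{CT}\|u\|_{B^\beta_{1,\infty}}.\tag{16}$$

## 5. Proof of Theorem 1 and Corollary 2

**Scaling.** Fix $t\in(0,1]$ and $x$. For $T\ge1$ put $\ell=\sqrt{t/T}$. The process $(X_{\ell^2s}-x)/\ell$ has coefficients $a(x+\ell z)$ and $\ell b(x+\ell z)$. The step becomes $Th/t$, the final time becomes $T$, and $\theta$ is unchanged. There is $T_0=T_0(d,\gamma,\eta,\Lambda)\ge1$ such that, for $T\ge T_0$, the new coefficients satisfy (2) with $\delta=t^{\gamma_1/2}$.

Undoing the scaling and the conjugation in Proposition 10 defines $C_k(t,\theta)f$ for $f\in C_c^\infty$. By uniqueness of asymptotic expansions, the definition does not depend on $x,T,\zeta$ or $m$.

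**Gaussian decay.** Suppose that $g=f(x+\sqrt t\,\cdot)$ is smooth and supported within a fixed distance of $v\in\mathbb Z^d$. Choose $\zeta=\epsilon v/|v|$, or $\zeta=0$ if $v=0$. Put $u(z)=e^{-\zeta\cdot z}g(z/\sqrt T)$. The standard bounds for dilation and smooth multiplication in Besov spaces give
$$\|u\|_{B^\beta_{1,\infty}}\lesssim e^{CT-\epsilon\sqrt T|v|}\,\|g\|_{B^\beta_{1,\infty}}.$$

Apply (16) for $|z|\le\sqrt T$, and note that $\mathcal E(Th/t)\le T^{m+1}\mathcal E(h/t)$. On the ball $B(x,\sqrt t)$, the derivative $\partial^\alpha$ of the remainder is then at most
$$C\,t^{(\gamma_1-|\alpha|)/2}\,\mathcal E(h/t)\,e^{C'T-\epsilon\sqrt T|v|}\,\|g\|_{B^\beta_{1,\infty}}.$$
Choose $\sqrt T=\max(\sqrt{T_0},\ \epsilon|v|/(2C'))$. The exponential is then $O(e^{-c|v|^2})$.

The same argument bounds $C_kf$, with $t^{-k}$ in place of $\mathcal E(h/t)$. Using (10), it also bounds $P_t^hf$ and $P_tf$ separately, without the factor $t^{\gamma_1/2}\mathcal E(h/t)$. Lower-order derivatives are bounded in the same way.

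**General $f$.** Split $f(x+\sqrt t\,\cdot)$ using the functions $\chi(\cdot-v)$, and mollify each piece. Mollification does not increase the $B^\beta_{1,\infty}$ norm, and it converges in $B^{\beta'}_{1,\infty}$ for every $\beta'<\beta$. Choose such a $\beta'$ with $m<(\gamma+\beta')/2$.

The bounds with $\beta'$ show that each term converges uniformly on $B(x,\sqrt t)$, together with its derivatives up to order $|\alpha|$. The bounds with $\beta$ pass to the limit and can be summed over $v$. This defines all the terms and proves Theorem 1.

The bounds with $\beta=0$ show that both laws have bounded densities with Gaussian tails. The definition therefore agrees with the usual expectations when $f$ is a locally integrable function that is integrable against these laws. ∎

**Densities.** Take $f=\partial_y^\nu\delta_y$. Since $\|\Delta_j\partial^\nu\delta_0\|_{L^1}\lesssim2^{j|\nu|}$,
$$\|f\|_{-|\nu|;t,x}\lesssim t^{-(d+|\nu|)/2}e^{-c'|x-y|^2/t}.$$
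The map $y\mapsto\delta_y$ is $|\nu|$ times continuously differentiable into $B^{\beta'}_{1,\infty}$ for $\beta'<-|\nu|$. Applying our operators to $f$ therefore gives the $y$-derivatives of their kernels. Theorem 1 now yields the estimate in Corollary 2. For smooth coefficients, take $\gamma$ so large that $\rho>m+1$. ∎

## 6. Lipschitz coefficients: proof of Theorem 3

Take $\gamma=1$, $m=0$, $\alpha=0$ and $\delta=1$. The pair norms are then equivalent to the ordinary $L^p$ norms. By Section 5 it suffices to prove (11) with $h$ in place of $\mathcal E(h)$. By (10), we may assume $h\le1$.

**Every atom is bounded on $W^{1,p}$ and $W^{-1,p}$ for $1<p<\infty$.** Extend a symbol $F$ in the variable $w$, by a linear extension operator, to a smooth periodic function. Its Fourier series writes $F=\sum_ne_n(w)F_n(\xi)$, where the $e_n$ are exponentials and the Mikhlin constants of the $F_n$ decay rapidly. So $\operatorname{Op}(F)$ is bounded on $L^p$. Since $w$ is Lipschitz, the commutator of $\operatorname{Op}(F)$ with the translation $\tau_z$ has $L^p$ norm $O(|z|)$.

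The same two properties hold for $V$. Indeed, $V=\operatorname{Op}(1/F)(I+E)^{-1}$ with $\|E\|_{p\to p}\le\frac12$, and $[\tau_z,V]=-V[\tau_z,\operatorname{Op}(F)]V$. The argument for $V_h$ is identical.

By the difference-quotient characterisation of $W^{1,p}$, these two properties imply boundedness on $W^{1,p}$. They pass to adjoints, so they also imply boundedness on $W^{-1,p}$.

**The remainder.** Choose $p_0\in(1,2)$ with $d(1-1/p_0)<\beta-1$, and choose a finite $p_1>\max(d,2)$. Then $B^\beta_{1,\infty}\subset W^{1,p_0}$ and $W^{1,p_1}\subset L^\infty$.

By (13), $\partial_\lambda^N(U-U_0)$ is a sum of terms
$$O(|\lambda|^C)\,(h+J)\,S_0\,\omega_0(Z)\,S_1,$$
where $S_0$ and $S_1$ are products of atoms containing at least $N_0$ factors $J$ in total.

The operator $\omega_0(Z)$ is itself an atom. By Lemma 6, the part with prefactor $h$ is $O(h)$ from $B^\beta_{1,\infty}$ to $L^\infty$.

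For the other part, note that $\omega_0(Z)=h\Omega(1+h\Omega)^{-1}$ has norm $O(h)$ from $W^{1,p}$ to $W^{-1,p}$. By Sobolev embedding, each factor $J$ can lower $1/p$ by $(1/p_0-1/p_1)/N_0\le2/d$ while keeping the smoothness index. Hence $S_0\omega_0(Z)S_1$ has norm $O(h)$ from $W^{1,p_0}$ to $W^{-1,p_1}$. The prefactor $J$ maps the latter space into $W^{1,p_1}\subset L^\infty$.

Integrate over $\Gamma_h$. The integral over $\Gamma\setminus\Gamma_h$ is $O(e^Th)$, as in Step 3. This proves Theorem 3. ∎

## 7. Optimality

### Proof of Theorem 4

Put $\varepsilon=K^{-\gamma}$ and $h=s/K^2$, where $s=1/r$ for a fixed positive integer $r$. The number of steps up to time $1$ is $n=rK^2$. The coefficients $a$ satisfy (H) uniformly for large $K$.

The sequence $KX^h_{kh}$ modulo $2\pi$ is a Markov chain on the circle, with transition operator
$$qg(y)=\mathbb E\,g\big(y+\sqrt{2s(1+\varepsilon\cos y)}\,\mathcal N\big),\qquad\mathcal N\sim N(0,1).$$
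Its kernel is smooth and bounded below, uniformly for $\varepsilon\le\frac12$. By Doeblin's theorem it has an invariant law $\varpi$, and
$$\|q^k\cos-\varpi(\cos)\|_{C^\alpha}\le Ce^{-ck}.\tag{17}$$
Here $C^\alpha$ is the classical space, and constants may depend on $s$.

We have $q(\cos l\,\cdot)(y)=e^{-sl^2(1+\varepsilon\cos y)}\cos ly$. Invariance with $l=2$ gives $\varpi(\cos^2)=\frac12+O(\varepsilon)$. Invariance with $l=1$ then gives
$$\varpi(\cos)=-\tfrac12\varepsilon\,\vartheta(s)+O(\varepsilon^2),\qquad\vartheta(s)=\frac s{e^s-1}.\tag{18}$$

The function $\vartheta$ is analytic at $0$ and is not a polynomial, so it agrees with no polynomial on $\{1/r:r\ge1\}$. Hence there is a finite linear combination $\mathcal L(g)=\sum_{r\in\mathcal I}c_rg(1/r)$ that annihilates polynomials of degree at most $\max(m,1)$ and has $\mathcal L(\vartheta)=1$.

Apply $\mathcal L$ in the variable $s$. It suffices to find $f$ and $x$ with $|\partial^\alpha\mathcal LP_1^hf(x)|\gtrsim K^{-2\rho}$.

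**The exponents $\gamma$ and $1+(\gamma-\alpha)/2$.** For $f(y)=y^2$,
$$P_1^hf(x)=x^2+h\sum_{k<n}\mathbb E_xa(X^h_{kh})=x^2+2+2\varepsilon\varpi(\cos)+2\varepsilon h\sum_{k<n}\big(q^k\cos-\varpi(\cos)\big)(Kx).$$
By (17) and dominated convergence, the last sum converges in $C^\alpha$ on the circle to $\cos/(1-e^{-s})$ as $K\to\infty$. Since $s/(1-e^{-s})=\vartheta(s)+s$,
$$\mathcal LP_1^hf(x)=-K^{-2\gamma}(1+o(1))+2K^{-\gamma-2}g_K(Kx),\qquad g_K\to\cos\ \text{ in }C^\alpha .$$

If $\alpha=0$, take $x=\pi/K$. Both terms are negative, which gives the lower bound $c(K^{-2\gamma}+K^{-\gamma-2})$.

If $\alpha\ge1$, a suitable $x\in[0,2\pi/K]$ gives the lower bound $cK^{\alpha-\gamma-2}$. In this case $\gamma>\alpha\ge1$, so $1+(\gamma-\alpha)/2<\gamma$ and the exponent $\gamma$ plays no role in $\rho$.

**The exponent $(\gamma+\beta)/2$.** Take $f(y)=K^{-\beta}y^\alpha\cos Ky$. Its norm $\|f\|_{\beta;1,x}$ is bounded uniformly in $K$, for $x$ in a bounded set.

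The difference operator $\nabla g=g(\cdot+2\pi)-g$ commutes with $P^h_1$, and $\nabla^\alpha f=\alpha!\,(2\pi)^\alpha K^{-\beta}\cos(K\cdot)$. By (17) and (18),
$$\nabla^\alpha\mathcal LP_1^hf(0)=-\tfrac12\alpha!\,(2\pi)^\alpha K^{-\beta-\gamma}(1+o(1)).$$
The mean value theorem gives $x\in[0,2\pi\alpha]$ with $|\partial^\alpha\mathcal LP_1^hf(x)|\gtrsim K^{-\beta-\gamma}$.

One of these choices attains $K^{-2\rho}$. ∎

### The class $\mathcal G_3$ is optimal

Let $d=1$ and $b=0$, let $a$ be smooth with $a'(0)\ne0$, and take $f(y)=y^3$. For $h\ge t$ we have $P^h_tf(0)=0$. By Itô's formula, $P_tf(0)\sim\frac32a(0)a'(0)t^2$ as $t\to0$.

Suppose that (1) holds with $(\pi_n)$ bounded in $\mathcal G_l$. Take $t=1/(2n)$, apply (1) with $h=t$ and with $h=2t$, and eliminate $\pi$. This gives $t^2\lesssim t^{2+(3-l)/2}$ as $t\to0$. Hence $l\ge3$.
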